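# On formally determined inverse problems for the Newton equation in an electromagnetic field at fixed energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse boundary value and inverse scattering problems at one energy for the relativistic and nonrelativistic Newton equations in a static field $(V,B)$, $V\in C^3$, $B\in C^2$, in dimension $n\ge3$. Jollivet's uniqueness theorems use data that depend on $2n-2$ variables. We prove that $n$ variables suffice. For the boundary value problem this holds at every energy at which the fields are simple. For the scattering problem it holds at large energy for all short range fields, with Lipschitz stability. No data set of smaller dimension gives Lipschitz stability.

## 1 Introduction

1.1 *Relativistic Newton equation.* Let $n\ge3$. A *field* is a pair $(V,B)$, where $V$ is a real $C^3$ function and $B$ is a closed $C^2$ two-form, identified with an antisymmetric matrix. A particle of unit mass and charge obeys
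$$\dot p=-\nabla V(x)+\frac1cB(x)\dot x,\qquad p=\frac{\dot x}{\sqrt{1-|\dot x|^2/c^2}},\tag{1.1}$$
and keeps its energy $E=c^2\sqrt{1+|p|^2/c^2}+V(x)$. We work either in a bounded convex domain $D$ with smooth boundary, or in $\mathbb R^n$ under the short range condition
$$|\partial^jV(x)|\le\beta(1+|x|)^{-\alpha-|j|}\ \ (|j|\le3),\qquad|\partial^jB(x)|\le\beta(1+|x|)^{-\alpha-1-|j|}\ \ (|j|\le2),\tag{1.2}$$
where $\alpha>1$.

1.2 *Boundary data.* A field on $\bar D$ is *simple at energy* $E>c^2+\max V$ if the trajectories of energy $E$ have three properties: none is trapped, $\partial D$ is strictly convex for them, and any two distinct points of $\bar D$ are joined by exactly one of them, without conjugate points. If $\partial D$ has positive definite curvature, this holds for large $E$ [J1]. For distinct $q_0,q\in\partial D$, let $k(E,q_0,q)$ be the velocity at $q$ of the trajectory that comes from $q_0$.

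1.3 *Scattering data.* Assume (1.2). Let $E>c^2$, and let $\mathbb S_E$ be the sphere $|v|=c\sqrt{1-c^4/E^2}$. For $(v_-,x_-)\in\mathbb S_E\times\mathbb R^n$ there is exactly one solution asymptotic to $tv_-+x_-$ as $t\to-\infty$ [Y]. When it is asymptotic to $tv_++x_+$ as $t\to+\infty$, we write
$$S_E(v_-,x_-)=\big(a(v_-,x_-),b(v_-,x_-)\big)=(v_+,x_+).$$
Up to time translation, $S_E$ is a function of the oriented line $x_-+\mathbb Rv_-$.

1.4 *Inverse boundary value and scattering problems.* Both kinds of data depend on $2n-2$ variables, whereas the field depends on $n$. We consider the formally determined problems.

**Problem 1:** find $(V,B)$ from $k(E,q_0,q)$, with $q_0$ restricted to a curve.

**Problem 2:** find $(V,B)$ from $S_E$, restricted to an $n$-dimensional set of lines.

**Theorem 1.1.** *Let $D_0\subset D$ be compact. Let $\mathcal C$ be a set of fields, compact in $C^3(\bar D)\times C^2(\bar D)$, whose members are simple at energy $E$ and coincide outside $D_0$. There is a finite union $\Gamma\subset\partial D$ of smooth arcs such that the data $k(E,q_0,q)$, $q_0\in\Gamma$, $q\in\partial D\setminus\{q_0\}$, determine $(V,B)$ in $\mathcal C$.*

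For scattering at large energy, the data set can be chosen once and for all.

**Theorem 1.2.** *For $\alpha>1$ and $\beta,\rho>0$ there is $E_0$ with the following property. Let $E>E_0$, and let two fields satisfy (1.2) and coincide for $|x|\ge\rho$. If their outgoing velocities $a(v_-,x_-)$ agree whenever $v_-\in\mathbb S_E$ has at most two nonzero coordinates, then the fields are equal.*

For $n=3$ the incoming velocities thus run over three great circles. To remove the hypothesis at infinity we use the lines
$$\ell_z=\{(z_2-tz_1,\ z_3-tz_2,\ \dots,\ z_n-tz_{n-1},\ t)\ :\ t\in\mathbb R\},\qquad z\in\mathbb R^n,\tag{1.3}$$
oriented by $t$. Fix a dense sequence $g_1,g_2,\dots$ in the isometry group of $\mathbb R^n$. Let $\Sigma_m$ be the set of lines $Rg_i\ell_z$ with
$$i\le m,\qquad R\in\{1,2,4,\dots\},\qquad|z|<1,\qquad R^{-1}+\operatorname{dist}(0,g_i\ell_z)>1/m.\tag{1.4}$$
It is a locally finite union of $n$-dimensional manifolds.

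**Theorem 1.3.** *For $\alpha>1$ there is $m$, and for each $\beta>0$ there is $E_0$, with the following property. Let $E>E_0$ and let two fields satisfy (1.2). If their scattering maps $S_E$ agree whenever $x_-+\mathbb Rv_-\in\Sigma_m$, then the fields are equal.*

Theorems 1.2 and 1.3 follow from the Lipschitz estimates of Theorem 3.1. By Proposition 3.2, no such estimate holds for data in fewer than $n$ variables.

**Remark 1.1.** One would like Theorem 1.3 for $V\in C^2$, $B\in C^1$ and all $n\ge2$. We do not reach this. The additional derivative is needed to apply Lemma 3.1. In the plane the full data are already formally determined, and conjugate points obstruct estimates of our type [MSU]. Also, the number of arcs and the integer $m$ come from compactness and are not explicit.

1.5 *Historical remarks.* Uniqueness at one large energy for $B=0$ is due to Gerver and Nadirashvili [GN] for boundary data, and to Novikov [N] for compactly supported scattering. Jollivet [J1] added the magnetic field. Simple systems are treated in [MR], [DPSU], [AZ], and systems with a convex foliation in [SUV], [Z], [Ni]. Uniqueness for short range potentials is Conjecture B of [N]. It is proved in [J2] for fields that are radial and purely electric near infinity. All these results use an open set of trajectories. Theorem 1.3 is a formally determined form of the conjecture, for $n\ge3$ and with one more derivative.

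The linear theory of $n$-parameter families of lines and geodesics goes back to Kirillov, Gelfand–Graev and Tuy; see [T], [GU]. Formally determined travel time tomography is studied in [K] within a truncated model. We know of no earlier uniqueness theorem for Problems 1 and 2 outside special classes of fields.

We borrow several tools. Formulas (2.4) and (2.5) are forms of the pseudo-linearization of Stefanov and Uhlmann [SU]. Lemma 2.3 is the Mukhometov type identity of [J1, Lemma 3.1]. The upper bound in Section 5.2 is a velocity averaging lemma [GLPS], with a proof in the spirit of [JLT]. Proposition 3.2 follows the entropy argument of Mandache [M].

1.6 *Structure of the paper.* Section 2 expresses differences of data as integrals along trajectories. Section 3 states the estimates. Theorems 3.1 and 1.1 are proved in Section 4, and the remaining statements of Section 3 in Section 5. Section 6 covers the nonrelativistic equation.

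## 2 Scattering data and boundary value data

2.1 *Orbits.* At energy $E$ we have $p=r(x)\theta$, where $|\theta|=1$ and $r=c\sqrt{(E-V)^2/c^4-1}$. With Euclidean arc length as parameter, (1.1) reads
$$x'=\theta,\qquad\theta'=P(\theta)u(x),\qquad u=(\mathsf e,\mathsf b)=\Big(\nabla\log r,\ \frac B{cr}\Big),\tag{2.1}$$
where $P(\theta)(\mathsf e,\mathsf b)=\mathsf e-(\mathsf e\cdot\theta)\theta+\mathsf b\theta$. We call these curves the *orbits* of $u$.

If the unit vectors $\theta_1,\dots,\theta_{n-1}$ are independent, then
$$\bigcap_{j,\pm}\ker P(\pm\theta_j)=\{0\}.\tag{2.2}$$
Indeed, for an element of the intersection, $\mathsf e$ is parallel to each $\theta_j$, and the antisymmetric matrix $\mathsf b$ vanishes on a hyperplane. Property (2.2) survives small perturbations of the $2n-2$ vectors.

2.2 *Differences of scattering data.* Put $\langle t\rangle=(1+t^2)^{1/2}$ and
$$|u|_\alpha=\sup_{x,\ |j|\le2}(1+|x|)^{1+\alpha+|j|}|\partial^ju(x)|.$$
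Under (1.2), $|u|_\alpha\to0$ as $E\to\infty$, uniformly in the field.

Take orthonormal coordinates $x=g(y,t)$, with $g$ an isometry. An orbit that is a graph $y(t)$ satisfies
$$y''=Q(y')\,u(y,t).\tag{2.3}$$
Here $Q(\eta)u=(1+|\eta|^2)(F'-F_n\eta)$, where $(F',F_n)=P(\theta)u$ and $\theta=(\eta,1)/|(\eta,1)|$. Thus $\ker Q(\eta)=\ker P(\theta)$. We identify the line $y=t\eta-\omega$ with $X=(\eta,\omega)$.

**Lemma 2.1.** *Let $|u_1|_\alpha,|u_2|_\alpha\le\varepsilon$, with $\varepsilon$ small in terms of $|g(0)|$. Each line $X^-=(\eta,\omega)$ with $|\eta|\le2$ is the incoming asymptote of an orbit $Y_i(t,X^-)$ of $u_i$, which has an outgoing asymptote $X_i^+$. In the $C^2$ norm with respect to $X^-$,*
$$Y_i-(t\eta-\omega)=O(\varepsilon\langle t\rangle),\qquad\partial_tY_i-\eta=O(\varepsilon),\qquad X_i^+-X^-=O(\varepsilon).$$
*The derivatives $\partial_t^2Y_i$ and $\partial_t^j\partial_{X^-}Y_i$, $j\le3$, are locally bounded. Moreover*
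$$X_1^+-X_2^+=\int_{\mathbb R}W(t,X^-)\,(u_1-u_2)(Y_1(t,X^-),t)\,dt,\tag{2.4}$$
*where $W=\binom{Q(\eta)}{tQ(\eta)}+O(\varepsilon\langle t\rangle)$ in the $C^1$ norm with respect to $X^-$.*

*Proof.* In terms of $X=(y',ty'-y)$, equation (2.3) becomes
$$X'=\mathcal A(t,X):=\binom{Q(\eta)}{tQ(\eta)}u(t\eta-\omega,t).$$
For $|\eta|\le3$, the $X$-derivatives of $\mathcal A$ of order at most two are $O(\varepsilon\langle t\rangle^{-\alpha})$, and this is integrable. So the integral equation from $-\infty$ has a unique solution, and $X(t)=X^-+O(\varepsilon)$ in $C^2$. The limits $X^\pm$ are asymptotes because $y''=O(|t|^{-1-\alpha})$. The remaining bounds follow by differentiating (2.3).

Finally,
$$(X_1-X_2)'=(\mathcal A_1-\mathcal A_2)(t,X_1)+M\,(X_1-X_2),$$
with $M=O(\varepsilon\langle t\rangle^{-\alpha})$ in $C^1$. The propagator of $M$ from $t$ to $+\infty$ is $I+O(\varepsilon)$ in $C^1$, and Duhamel's formula gives (2.4). $\square$

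Taking $g(0)=0$ and the $t$-axis parallel to the incoming line, we see that for small $|u|_\alpha$ every line is scattered, through an angle $O(|u|_\alpha)$. The speed along an orbit is $|v_-|+O(|x|^{-\alpha})$, so these orbits are the solutions of Section 1.3. Hence for large $E$ the map $S_E$ is defined everywhere and determines $X^+$, while $a$ determines the $\eta$-component of $X^+$.

2.3 *Differences of boundary data.* Consider two fields of the class $\mathcal C$ in Theorem 1.1. We may assume that $D_0$ is convex. For $q\in\partial D$, let $\theta_i(q,x)$ be the direction at $x$ of the orbit of $u_i$ from $q$ to $x$. It is $C^2$ off the diagonal. Put $w=\theta_1-\theta_2$ and $h=u_1-u_2$. Short orbits from $\partial D$ miss $D_0$, so $w=0$ near the diagonal. By compactness, all neighborhoods and constants in this subsection are uniform on $\mathcal C$.

**Lemma 2.2.** *Along the orbit of $u_1$ from $q$ to $x$,*
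$$w(q,x)=\int\mathsf U\,P(\theta_1)h\,ds,\tag{2.5}$$
*where $\mathsf U$ is the propagator of a linear system with $C^1$ coefficients. In particular $\|w(q,\cdot)\|_{L^2(\partial D)}\le C\|h\|_{L^2}$.*

*Proof.* Subtracting the equations $(\theta_i\cdot\nabla)\theta_i=P(\theta_i)u_i$ gives
$$(\theta_1\cdot\nabla)w=P(\theta_1)h+\big(P(\theta_1)-P(\theta_2)\big)u_2-(w\cdot\nabla)\theta_2=P(\theta_1)h+Mw,$$
with $M\in C^1$. This proves (2.5). The bound follows in polar coordinates along the orbits from $q$, since orbits that meet $D_0$ leave $D$ transversally. $\square$

Let $A_i$ be a $C^2$ one-form with $dA_i=B_i/c$. Let $S_i(q,x)=\int(r_i\,ds+A_i)$ be the reduced action. It is $C^3$ off the diagonal, and $\nabla_xS_i=r_i\theta_i+A_i$. By simplicity, $q\mapsto\theta_i(q,x)$ is a diffeomorphism from $\partial D$ to $\mathbb S^{n-1}$ for each $x\in D$.

**Lemma 2.3.** *For $D'\Subset D$,*
$$\|r_1-r_2\|^2_{L^2(D)}+\|w\|^2_{L^2(\partial D\times D')}\le C\|w\|_{L^2(\partial D\times\partial D)}\|h\|_{L^2}.$$

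*Proof.* Since $\bar D\setminus D_0$ is simply connected, we can arrange that $A_1=A_2$ near $\partial D$. Then $U=S_1-S_2$ vanishes near the diagonal.

Let $J_i$ be $r_i^{n-1}$ times the Jacobian of $q\mapsto\theta_i(q,x)$. Up to sign, $J_i\theta_i$ is the cross product of the gradients $\nabla_x\partial_{q_j}S_i$, so it is divergence free. Since $\int_{\mathbb S^{n-1}}\theta\,d\theta=0$, we find
$$\iint_{\partial D\times D}(J_1\theta_1-J_2\theta_2)\cdot\nabla_xU=|\mathbb S^{n-1}|\int_D(r_1^{n-1}-r_2^{n-1})(r_1-r_2)+\frac12\iint(J_1r_2+J_2r_1)|w|^2.$$

Put $\omega_i=d_xd_qS_i$ on $\partial D\times\partial D$. By the divergence theorem and Stokes' formula, the left side is a constant multiple of
$$\int U(\omega_1^{n-1}-\omega_2^{n-1})=-\int d_xU\wedge d_qU\wedge\sum_{j=0}^{n-2}\omega_1^j\wedge\omega_2^{n-2-j}.$$
Here $|d_xU|\le C|w|$. Lemma 2.2, applied to the time reversed fields $(V_i,-B_i)$, gives $\|d_qU\|_{L^2}\le C\|h\|_{L^2}$. $\square$

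## 3 Inverse problems with data in $n$ variables

3.1 *Notations.* An unmarked norm is an $L^2$ norm or an operator norm on $L^2$. For $\lambda\ge1$, $\operatorname{Op}(\psi)$ is the Fourier multiplier $\psi(-i\nabla/\lambda)$. Fix $\varphi_0\in C_0^\infty(|x|<2)$ equal to $1$ for $|x|\le1$, and put $\varphi_1(x)=\varphi_0(x)-\varphi_0(2x)$. We use the norm of the Besov space $B^{1/4}_{2,\infty}$ and a weighted version of it:
$$\|f\|_*=\|f\|+\sup_{\lambda=2,4,\dots}\lambda^{1/4}\|\operatorname{Op}(\varphi_1)f\|,$$
$$\mathcal N(h)=\|\varphi_0h\|_*+\sup_{R=2,4,\dots}R^{1+\alpha}\|\varphi_1\,h(R\,\cdot)\|_*.$$
Note that $\mathcal N(h)\le C|h|_\alpha$.

Given $u_1,u_2$, let $\delta_{i,R}(z)=X_1^+-X_2^+$ be computed in the coordinates $g_i$, for the incoming line $g_i\ell_z$ and the rescaled fields $Ru_1(R\,\cdot)$, $Ru_2(R\,\cdot)$. It is determined by the original scattering data on $Rg_i\ell_z$. Set
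$$d_m=\sup R^\alpha\big(|\delta_{i,R}(z)|+|\nabla\delta_{i,R}(z)|\big),$$
the supremum being taken over (1.4).

We also use the lines
$$\ell_z^\flat=\{(z_2-tz_1,z_3,\dots,z_n,t):t\in\mathbb R\}.$$
Let $\mathcal G$ be the set of isometries with $|g(0)|\le\rho+1$ whose linear part maps $\operatorname{span}(e_1,e_n)$ onto a coordinate plane. Let $d^\flat$ be the supremum over $g\in\mathcal G$ of the $C^1(|z|<1)$ norm of the $\eta$-component of $X_1^+-X_2^+$, for the incoming lines $g\ell_z^\flat$.

3.2 *Results of stability.*

**Theorem 3.1.** *(a) For $\alpha>1$ there is $m$ such that $|u_1|_\alpha,|u_2|_\alpha\le1/m$ implies*
$$\mathcal N(u_1-u_2)\le m\,d_m.$$
*(b) For $\alpha>1$ and $\rho>0$ there is $m$ such that, if $|u_1|_\alpha,|u_2|_\alpha\le1/m$ and $u_1=u_2$ for $|x|\ge\rho$, then*
$$\|u_1-u_2\|_*\le m\,d^\flat.$$

Theorems 1.2 and 1.3 follow. Indeed, $u$ and the known limit of $r$ at infinity determine $r$, hence $V$ and $B$. More precisely, Poincaré's inequality for $\log(r_1/r_2)$ on dyadic annuli shows that, at fixed $E$, $\mathcal N(u_1-u_2)$ controls $V_1-V_2$ in $H^1_{\rm loc}$ and $B_1-B_2$ in $L^2_{\rm loc}$.

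**Proposition 3.2.** *Let $E>c^2$, $1\le d<n$ and $l\in\mathbb N$. Let $\Lambda$ be a smooth map from a finite disjoint union of closed $d$-cubes to $\mathbb S_E\times\mathbb R^n$. Take $B=0$. No estimate*
$$\|V_1-V_2\|\le C\|(S_E^1-S_E^2)\circ\Lambda\|_{C^l}$$
*holds on a $C^3$ neighborhood of zero in $C_0^\infty(|x|<1)$.*

3.3 *High frequencies.*

**Lemma 3.1.** *Let $L$ be a bounded Lipschitz vector field on $\mathbb R^n$. Let $\psi,\gamma\in C_0^\infty(\mathbb R^n)$, where $\gamma$ is scalar and $\psi$ may be matrix valued. Then*
$$\Big\|\sum_j\operatorname{Op}(\gamma\zeta_j)\,L_j\operatorname{Op}(\psi)v\Big\|\le\frac C\lambda\big(\|v\|+\|L\cdot\nabla v\|\big).\tag{3.1}$$
*Suppose also that, for a constant vector $L^0$, we have $|\zeta\cdot L^0|\ge c_0|\zeta|>0$ near $\operatorname{supp}\psi$ and $|L-L^0|\le c_0/2$ near $\operatorname{supp}v$. Then*
$$\|\operatorname{Op}(\psi)v\|\le\frac C\lambda\big(\|v\|+\|L\cdot\nabla v\|\big).\tag{3.2}$$

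Let $\Omega\subset\mathbb R^n$ be open. Let $H_m$ be vector valued functions with $\|\varphi H_m\|_*$ bounded for each $\varphi\in C_0^\infty(\Omega)$, and let $\lambda=\lambda_m\to\infty$. For each $\nu>0$ the sequence
$$f_m=\lambda^{1/4}\big(1-\operatorname{Op}(\varphi_0(\cdot/\nu))\big)(\varphi H_m)\tag{3.3}$$
is bounded in $L^2$.

A bounded sequence in $L^2$ has a subsequence with a semiclassical measure. This is a nonnegative Hermitian matrix measure $\mu_f$ such that
$$\langle\sigma(x,-i\nabla/\lambda)f_m,f_m\rangle\to\int\operatorname{tr}(\sigma\,d\mu_f)$$
for all $\sigma\in C_0^\infty$ [Zw, Chapter 5]. By diagonal extraction there is one measure $\mu$ on $\Omega\times(\mathbb R^n\setminus0)$ such that (3.3) has the measure $|\varphi(x)|^2|1-\varphi_0(\xi/\nu)|^2\mu$.

Next consider curves $y=Y_m(t,z)$ and matrix weights $W_m(t,z)$, for $(t,z)\in\mathbb R^{1+n}$ near $(t_0,z_0)$. We assume:

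- $Y_m$ is bounded in $C^2$, and $\partial_zW_m$ and $\partial_t^j\partial_zY_m$, $j\le3$, are bounded;
- $Y_m\to Y$ in $C^1$, and $W_m$ converges uniformly to a continuous $W$;
- $\partial_zY$ has rank $n-1$, and $x_0=(Y(t_0,z_0),t_0)\in\Omega$.

Let $L_m$ and $L$ be the vectors of signed maximal minors of $\partial_zY_m$ and $\partial_zY$. Then $L_m\cdot\nabla_z$ annihilates every function $f(Y_m(t,z),t)$.

Let $\xi_0=(\xi',\xi_n)\ne0$ be conormal at $x_0$ to the curve $Y(\cdot,z_0)$. Put
$$\zeta_0=\partial_zY(t_0,z_0)^T\xi',\qquad\mathsf p(t)=\zeta_0\cdot L(t,z_0).$$
Then $\mathsf p(t_0)=0$. By (3.2), parts of the curve where $\mathsf p\neq0$ contribute little to the data at frequency $\lambda\zeta_0$. The next statement treats the simple zeros.

**Proposition 3.1.** *Assume $\mathsf p'(t_0)\ne0$. Let the scalar function $\chi$ and the matrix function $\psi$ be smooth, with sufficiently small supports near $(t_0,z_0)$ and $\zeta_0$. Set*
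$$G_mf(t,\cdot)=\operatorname{Op}(\psi)\big[\chi W_mf(Y_m,t)\big],\qquad T_mf=\lambda^{1/2}\int G_mf(t,\cdot)\,dt.$$

*(i) Suppose that $\chi(t_0,z_0)\neq0$ and $\lambda^{1/4}\|T_mH_m\|\to0$. Then $\operatorname{tr}(\sigma\mu)=0$ near $(x_0,\xi_0)$, for a continuous matrix function $\sigma\ge0$ with*
$$\ker\sigma(x_0,\xi_0)=\ker\psi(\zeta_0)W(t_0,z_0).$$

*(ii) Suppose that $G_mf_m\to0$ in $L^2(\mathbb R^{1+n})$ for every bounded sequence $f_m$ in $L^2$. Then $\lambda^{1/4}\|T_mH_m\|\to0$.*

## 4 Proof of Theorems 3.1 and 1.1

4.1 *Scheme of the proofs.* Each proof is by contradiction, and we pass to subsequences freely. We obtain a sequence $H_m$ as in Section 3.3 with $\|\varphi H_m\|_*\ge c_1>0$ for some $\varphi\in C_0^\infty(\Omega)$. Such a sequence is relatively compact in $L^2_{\rm loc}(\Omega)$. We then prove two statements.

(A) The limit $H$ of $H_m$ in $L^2_{\rm loc}(\Omega)$ is zero.

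(B) For every choice of $\lambda_m\to\infty$, the measure $\mu$ is zero.

These are incompatible. By (A) there are $\lambda_m\to\infty$ with $\lambda_m^{1/4}\|\operatorname{Op}(\varphi_1)\varphi H_m\|\ge c_1/2$, so that $\mu\ne0$.

Call a direction $\theta$ *observed* at $(x_0,\xi_0)$ if the conclusion of Proposition 3.1(i) holds with $\ker\sigma(x_0,\xi_0)=\ker P(\theta)$. For (B) it suffices that, at each $(x_0,\xi_0)$, the observed directions be dense in the unit sphere of $\xi_0^\perp$. Indeed, by (2.2) a finite sum of the functions $\sigma$ is then positive definite near $(x_0,\xi_0)$.

4.2 *Proof of Theorem 3.1(a).* Suppose that the statement fails for every $m$, with a pair $u_{1,m},u_{2,m}$. Put $h_m=u_{1,m}-u_{2,m}$. By the definition of $\mathcal N$, there are dyadic $R_m$ such that
$$H_m=R_m^{1+\alpha}h_m(R_m\,\cdot)/\mathcal N(h_m)$$
is as in Section 4.1. Either $R_m=1$ and $\Omega=\mathbb R^n$, or $R_m\to\infty$ and $\Omega=\mathbb R^n\setminus0$. In both cases
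$$\|H_m\|_{L^2(s\le|x|\le2s)}\le Cs^{n/2-1-\alpha},\qquad s\ge1.\tag{4.1}$$

Fix $i$ and a closed ball $Z\subset\{|z|<1\}$ such that the lines $g_i\ell_z$, $z\in Z$, lie in $\Omega$. If $R_m\to\infty$, cut off the rescaled fields in a small ball around the origin that stays away from these lines. In either case the resulting fields tend to zero in $|\cdot|_\alpha$. For large $m$, the cutoff does not affect the orbits with $z\in Z$. So Lemma 2.1 and the inequality $d_m<\mathcal N(h_m)/m$ give
$$I_m(z):=\int W_m(t,z)H_m(Y_m(t,z),t)\,dt\to0\quad\text{in }C^1(Z).\tag{4.2}$$

Let $Y(t,z)$ be the linear function in (1.3). The matrices $\langle t\rangle^{-1}\partial_zY$ have rank $n-1$ for all $t$, *including* $t=\pm\infty$. This is the reason for choosing (1.3). Their kernels are spanned by
$$L(t)=\pm(1,t,\dots,t^{n-1}).$$
By Lemma 2.1, $\langle t\rangle^{-1}(Y_m-Y)\to0$ in $C^2(Z)$, uniformly in $t$. Hence the map $z\mapsto(Y_m/\langle t\rangle,\ z\cdot L/|L|)$ is uniformly bi-Lipschitz. Changing variables, and using (4.1) and the Cauchy–Schwarz inequality on dyadic intervals, we obtain for large $T$
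$$\int_{|t|\ge T}\langle t\rangle\|H_m(Y_m(t,\cdot),t)\|_{L^2(Z)}\,dt\le C\sum_{s=T,2T,4T,\dots}s\cdot s^{-\frac{n-1}2}\cdot s^{\frac12}\cdot s^{\frac n2-1-\alpha}\le CT^{1-\alpha}.\tag{4.3}$$

*Proof of (A).* By (4.3) we can pass to the limit in (4.2). So $\int P(\theta)H\,ds=0$ along $g_i\ell_z$ for almost every $z\in Z$, where $\theta$ is the direction of the line. As an element of $L^2(Z)$, this integral depends continuously on the isometry. By density and Fubini's theorem it vanishes on almost every oriented line.

Write $H=(\mathsf e,\mathsf b)$. Almost every affine two-plane $\Pi$ avoids the origin, and $H$ is integrable on it, because (4.1) gives $\int_{|x|>1}|H||x|^{2-n}dx<\infty$. Add and subtract the identities for the two orientations of a line in $\Pi$. This shows that the components of $\mathsf e$ normal to $\Pi$, and the restriction of the two-form $\mathsf b$ to $\Pi$, have zero X-ray transform in $\Pi$. So they vanish. Varying $\Pi$ gives $H=0$.

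*Proof of (B).* Fix $(x_0,\xi_0)$ and a unit vector $\theta\perp\xi_0$ with $x_0+\mathbb R\theta\subset\Omega$. This excludes at most two directions. Choose an isometry $g$ with $g(0)=x_0$, whose linear part sends $e_n$ to $\theta$ and $e_1+e_{n-1}$ to a multiple of $\xi_0$.

In these coordinates, the lines $\ell_z$ through $x_0$ have $z=(s,0,\dots,0)$ and direction $(-s,0,\dots,0,1)$. The product of this direction with $\xi_0$ has a simple zero at $s=0$. So for $g_i$ close to $g$ there is a small $(t_0,z_0)$ such that $g_i\ell_{z_0}$ passes through $x_0$ at $t=t_0$ and is orthogonal to $\xi_0$. We show that its direction is observed.

In the coordinates $g_i$, write $\xi_j$ for the components of $\xi_0$. Then
$$\mathsf p(t)=\pm(t-t_0)\sum_{j=1}^{n-1}\xi_jt^{j-1},$$
which is close to a nonzero multiple of $t(1+t^{n-2})$. Thus, for $\zeta$ near $\zeta_0$, the polynomial $\zeta\cdot L(t)$ has degree $n-1$ and a simple root near $0$. For even $n$ it has no other real root. For odd $n$ it has exactly one more, a simple root $t_1(\zeta)$ near $-1$.

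Let $\psi_0$ be a scalar cutoff near $\zeta_0$. Acting on the two components of $I_m$, put
$$\psi=\psi_0\cdot(1,\ 0)\quad(n\text{ even}),\qquad\psi=\psi_0\cdot(-t_1(\zeta),\ 1)\quad(n\text{ odd}).$$
Let $\chi_0(z)$ be a cutoff near $z_0$. Since $\psi$ vanishes near $\zeta=0$, (4.2) gives
$$\lambda^{3/4}\|\operatorname{Op}(\psi)\chi_0I_m\|\to0.\tag{4.4}$$
Split the integral $I_m$ by a partition of unity in $t$, with one piece around each real root and a remainder.

On the support of the remainder, $|\zeta\cdot L(t)|\ge c_0\langle t\rangle^{n-1}$ for $\zeta$ near $\operatorname{supp}\psi_0$. Apply (3.2) at each $t$, with the vector field $\langle t\rangle^{1-n}L_m$. The constants are uniform in $t$. By (4.3), the remainder contributes $O(\lambda^{-1/4})$ to (4.4).

For odd $n$ we have
$$\psi W=\psi_0(\zeta)(t-t_1(\zeta))Q(\eta).$$
Near the second root, $t-t_1(\zeta)$ is a smooth multiple of $\zeta\cdot L(t)$. There $L_m\to L$ and $W_m\to W$ uniformly, so (3.1) yields the hypothesis of Proposition 3.1(ii). Hence this piece contributes $o(1)$ to (4.4).

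Only the piece around $t_0$ is left. Proposition 3.1(i) applies to it, and $\psi(\zeta_0)W(t_0,z_0)$ is a nonzero multiple of $Q(\eta)$. This proves (B). $\square$

4.3 *Proof of Theorem 3.1(b).* Take $\Omega=\mathbb R^n$ and $H_m=h_m/\|h_m\|_*$. These functions are supported in $|x|\le\rho$, so only bounded $t$ occur. For each $g\in\mathcal G$, the $\eta$-component of (4.2) holds for the family $g\ell_z^\flat$.

The proof of (A) applies to almost every plane parallel to $\operatorname{span}(e_i,e_j)$. It gives $\mathsf b_{ij}=0$, and $\mathsf e_l=0$ for $l\ne i,j$. So $H=0$.

For (B), let $|x_0|\le\rho$ and $\xi_0=(\xi_1,\dots,\xi_n)\neq0$. The nonzero vectors $\xi_je_i-\xi_ie_j$ span $\xi_0^\perp$. By (2.2) it suffices to observe each of these directions, with both signs. Given such a direction, choose $g\in\mathcal G$ with $g(0)=x_0$ that maps $\operatorname{span}(e_1,e_n)$ to $\operatorname{span}(e_i,e_j)$ and $e_n$ to this direction. In the new coordinates the first component of $\xi_0$ is nonzero, and $L=\pm(1,t,0,\dots,0)$. So $\mathsf p$ is a nonzero multiple of $t$, and we conclude as for even $n$ above. $\square$

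4.4 *Proof of Theorem 1.1.* Take a sequence of smooth regular arcs $[-1,1]\to\partial D$ that is $C^1$-dense among all such arcs. Suppose that for each $m$ two different fields of $\mathcal C$ have the same data on the first $m$ arcs. We may assume that both sequences of fields converge in $\mathcal C$. Their differences $h_m$ are nonzero. Put $\Omega=D$ and $H_m=h_m/\|h_m\|_*$.

*Proof of (A).* By (2.5) and the convergence $H_m\to H$ in $L^2$, the functions $w_m(q,\cdot)/\|h_m\|_*$ converge in $L^2(\partial D)$, boundedly in $q$. The limit is given by (2.5) for the limiting fields with $H$ in place of $h$, so it is continuous in $q$. It vanishes on every arc, hence for all $q$.

Lemma 2.3 now shows that $r_{1,m}-r_{2,m}$ is $o(\|h_m\|_*)$ in $L^2(D)$, and that $w_m$ is $o(\|h_m\|_*)$ in $L^2(\partial D\times D')$. Since $B_i=-c\,d_x(r_i\theta_i)$, also $B_{1,m}-B_{2,m}=o(\|h_m\|_*)$ in $H^{-1}_{\rm loc}$. By (2.1), $H_m\to0$ in $H^{-1}_{\rm loc}$.

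*Proof of (B).* Let $S,\theta,r$ belong to the limit of the first sequence of fields. Fix $x_0\in D_0$, $\xi_0\ne0$, and $q_0\in\partial D$ with $\theta(q_0,x_0)\perp\xi_0$. Every unit vector of $\xi_0^\perp$ is of this form. Use coordinates on $\partial D$ near $q_0$. The mixed Hessian $S_{xq}$ maps $\mathbb R^{n-1}$ isomorphically onto $\theta^\perp$. So $\xi_0=S_{xq}(q_0,x_0)\mathsf v$ for some $\mathsf v\ne0$.

Consider the orbits that start on an arc $q(s)$ with $q(0)=q_0$. They are labelled by $z=(s,S_q(q(s),x))$, which is constant along each of them. The variations of $z$ that keep an orbit passing through $x$ form the line spanned by $(1,S_{qq}(q_0,x)q'(0))$. So the rank condition of Section 3.3 holds. Along the orbit from $q_0$ through $x_0$, in any graph coordinates, $\mathsf p$ is a nonvanishing multiple of
$$\mathsf v\cdot\big(S_{qq}(q_0,x)-S_{qq}(q_0,x_0)\big)q'(0).\tag{4.5}$$

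Differentiate the eikonal equation $|\nabla_xS-A|^2=r^2$ twice in $q$. This shows that the derivative of (4.5) along the orbit is
$$-r^{-1}(S_{xq}\mathsf v)\cdot(S_{xq}q'(0)).$$
If $q'(0)=\mathsf v$, it is strictly negative. In that case also
$$\partial_s\big[\xi_0\cdot r\theta(q(s),x_0)\big]_{s=0}=|\xi_0|^2\ne0.$$
Hence every arc of our sequence that is close enough to this one contains a nearby source whose orbit through $x_0$ is orthogonal to $\xi_0$. On the part of this orbit between its first and last points in $D_0$, the function $\mathsf p$ vanishes only at $x_0$, and this zero is simple.

For large $m$, the integrals (2.5) vanish on all complete orbits from this arc. Normalizing the propagator near the source, we obtain $\int W_mH_m\,ds=0$, where $W_m$ is $P(\theta_{1,m})$ multiplied by an invertible $C^1$ matrix. The assumptions of Section 3.3 hold along the orbit, in local graph coordinates.

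Split the integral by a finite partition of unity in $x$. By (3.2), the pieces away from $x_0$ contribute $O(\lambda^{-1/4})$ to the analogue of (4.4). Proposition 3.1(i), with scalar $\psi$, shows that the direction of the orbit at $x_0$ is observed. $\square$

## 5 Proof of Lemma 3.1 and Propositions 3.1 and 3.2

5.1 *Proof of Lemma 3.1.* By Schur's test, $[L_j,\operatorname{Op}(\psi)]=O(1/\lambda)$. Up to this error, the expression in (3.1) equals $-i\lambda^{-1}\operatorname{Op}(\gamma\psi)\operatorname{div}(Lv)$. This proves (3.1).

For (3.2), cut off $L-L^0$ outside a neighborhood of $\operatorname{supp}v$. Take $\gamma=\tilde\psi/(\zeta\cdot L^0)$, where $0\le\tilde\psi\le1$ and $\tilde\psi=1$ on $\operatorname{supp}\psi$. The part of (3.1) that comes from $L^0$ is $\operatorname{Op}(\psi)v$. The part that comes from $L-L^0$ has at most half its norm. $\square$

5.2 *Proof of Proposition 3.1.* Translate so that $(t_0,z_0)=0$. Write $G=G_mf$ and $\hat G(\tau)=\int e^{-i\tau t}G(t)\,dt$. Thus $T_mf=\lambda^{1/2}\hat G(0)$.

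*Step 1: an equation for $G$.* Let $L^0+tL^1$ be the first order Taylor polynomial of $L(t,0)$. Then $\zeta_0\cdot L^1\ne0$. Fix a real cutoff $\tilde\psi$, equal to $1$ near $\zeta_0$ and supported where $\zeta\cdot L^1\ne0$. For small $\varrho$ put
$$E_j=\operatorname{Op}\Big(\frac{\tilde\psi\,\zeta_j}{\zeta\cdot L^1}\Big),\qquad K=\varphi_0(te_1/\varrho)\,\varphi_0(z/\varrho^2)\,(L_m-L^0-tL^1).$$
We require that $\tilde\psi=1$ on $\operatorname{supp}\psi$, and that $|t|<\varrho$, $|z|<\varrho^2$ on $\operatorname{supp}\chi$.

Apply (3.1) to the vector field $L^0+tL^1+K$, which equals $L_m$ on $\operatorname{supp}\chi$. Since $[E_j,K_j]=O(1/\lambda)$, we get
$$(t+\mathsf A+N(t))\,G(t)=F(t),\qquad\|F\|\le C\lambda^{-1}\|f\|,\tag{5.1}$$
with the bounded self-adjoint operators
$$\mathsf A=\sum_jL^0_jE_j,\qquad N(t)=\frac12\sum_j(E_jK_j+K_jE_j).$$

For large $m$ we have $|K|\le C\varrho^2$. The bounds on $\partial_t^2L_m$ and $\partial_t^3L_m$, with interpolation for the first derivative, give $\|\partial_t^jN\|\le C\varrho^{2-j}$ for $j\le3$. Hence $\|\hat N(\tau)\|\le C\varrho^3(1+\varrho|\tau|)^{-3}$, and
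$$\int|\tau|(1+|\tau|)^{1/4}\|\hat N(\tau)\|\,d\tau\le C\varrho^{3/4}.\tag{5.2}$$
Here $C$ is independent of $\varrho$. We fix $\varrho$ so that (5.2) is at most $1$.

*Step 2: an energy estimate.* The Fourier transform of (5.1) gives
$$\frac d{d\tau}\|\hat G(\tau)\|^2=2\operatorname{Im}\langle\hat F(\tau),\hat G(\tau)\rangle-\frac1\pi\int\operatorname{Im}\langle\hat N(\tau-\tau')\hat G(\tau'),\hat G(\tau)\rangle\,d\tau'.$$
The last integrand is antisymmetric in $(\tau,\tau')$, because $\hat N(\tau)^*=\hat N(-\tau)$. So the increment of $\|\hat G\|^2$ over an interval $I$ is at most, in absolute value,
$$2\int_I\|\hat F\|\|\hat G\|+\frac1\pi\int_I\int_{\mathbb R\setminus I}\|\hat N(\tau-\tau')\|\,\|\hat G(\tau)\|\,\|\hat G(\tau')\|\,d\tau'd\tau.\tag{5.3}$$
For a given value of $\tau-\tau'$, the admissible $\tau$ form a set of measure at most $|\tau-\tau'|$. Taking half-lines for $I$ and using (5.2), we obtain
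$$\lambda\sup_\tau\|\hat G(\tau)\|^2\le C\|G\|\|f\|\le C\|f\|^2.\tag{5.4}$$
This uses only that $\chi W_m$ is bounded in $C^1$ with respect to $z$ and has the required support.

Next let $0<\kappa<1$ and $\kappa\lambda\ge1$. Put
$$\varpi(\tau)=\Big(1+\frac{|\tau|}{\kappa\lambda}\Big)^{1/2},\qquad M=\sup_\tau\frac{\|\hat G(\tau)\|^2}{\varpi(\tau)}.$$
Take for $I$ the interval between $0$ and $\tau$. By (5.1) and (5.4), the first term of (5.3) is at most $C|\tau|^{1/2}\lambda^{-3/2}\|f\|^2$. By (5.2), the second is at most $M\varpi(\tau)/\pi$. Hence
$$\lambda M\le C\|T_mf\|^2+C\kappa^{1/2}\|f\|^2.$$
Fix a real $\phi\in C_0^\infty(-1,1)$ with $\int\phi^2=1$. Plancherel's theorem now gives
$$\kappa^{-1}\big\|\phi(-i\partial_t/\kappa\lambda)G\big\|^2\le C\|T_mf\|^2+C\kappa^{1/2}\|f\|^2.\tag{5.5}$$

*Step 3: passage to the measure.* Let $f_m$ be bounded in $L^2$, with measure $\mu_f$. Use $(x,s)=(Y_m(t,z),t,L^0\cdot z)$ as coordinates. The inverse changes of variables $\Phi_m$ converge in $C^1$ to a map $\Phi$.

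The quantity $\|\phi(-i\partial_t/\kappa\lambda)G_mf_m\|^2$ is a quadratic form in $f_m$. Its kernel contains a Schwartz function of $\lambda(\Phi_m(x,s)-\Phi_m(x',s'))$. Replace this difference by the differential of $\Phi$ at $(x,s)$, and replace the amplitudes by their limits at $(x,s)$. After integration in $s$ and $s'$, the error is $o(1)$ by Schur's test.

The resulting operator has the symbol
$$\sigma_\kappa(x,\xi)=\int\phi(\tau/\kappa)^2|\chi|^2(\psi(\zeta)W)^*\psi(\zeta)W\,|\det\Phi'|\,ds,$$
where $\tau=\xi_n+\xi'\cdot\partial_tY$ and $\zeta=\partial_zY^T\xi'$. This symbol has compact support and is continuous together with all its $\xi$-derivatives. Smoothing it in $x$ therefore changes the operator by little, uniformly in $\lambda$. So the quadratic form tends to $\int\operatorname{tr}(\sigma_\kappa\,d\mu_f)$.

Differentiating $\partial_zY\,L=0$ in $t$ shows that, at the base point,
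$$\partial_s\tau=-\mathsf p'(0)/|L^0|^2\neq0.$$
So for $(x,\xi)$ near $(x_0,\xi_0)$, the equation $\tau=0$ has a continuous solution $s(x,\xi)$. Define
$$\sigma=|\chi|^2(\psi W)^*\psi W\,\frac{|\det\Phi'|}{|\partial_s\tau|}\quad\text{at }s=s(x,\xi).$$
On a fixed neighborhood $\mathcal O$ of $(x_0,\xi_0)$ we have $\kappa^{-1}\sigma_\kappa\ge\sigma-o(1)$ as $\kappa\to0$. Letting $m\to\infty$ and then $\kappa\to0$ in (5.5), we get
$$\int_{\mathcal O}\operatorname{tr}(\sigma\,d\mu_f)\le C\limsup\|T_mf_m\|^2.\tag{5.6}$$

*Step 4: low frequencies.* Take $\varphi\in C_0^\infty(\Omega)$ equal to $1$ on the set seen by $T_m$. Write $\lambda^{1/4}\varphi H_m=f_m+f_m^\flat$, with $f_m$ as in (3.3). The bound on $\|\varphi H_m\|_*$ gives
$$\|f_m^\flat\|\le C\lambda^{1/4},\qquad\|\nabla f_m^\flat\|\le C\nu^{3/4}\lambda.$$

Write
$$\operatorname{Op}(\psi)=-\frac i\lambda\sum_j\operatorname{Op}\Big(\frac{\psi\zeta_j}{|\zeta|^2}\Big)\partial_{z_j}.$$
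When $\partial_{z_j}$ falls on $\chi W_m$, use the trivial $L^2$ bound. When it falls on $f_m^\flat(Y_m,t)$, use (5.4) with the amplitude $\chi W_m\partial_{z_j}Y_m$. This gives
$$\|T_mf_m^\flat\|\le C\lambda^{-1/2}\|f_m^\flat\|+C\lambda^{-1}\|\nabla f_m^\flat\|\le C\lambda^{-1/4}+C\nu^{3/4}.$$

In case (i), it follows that $\limsup\|T_mf_m\|\le C\nu^{3/4}$. For small $\nu$ we have $\mu_f=\mu$ on $\mathcal O$, so (5.6) and $\nu\to0$ give the claim.

In case (ii), $T_mf_m\to0$ by (5.4). So $\limsup\lambda^{1/4}\|T_mH_m\|\le C\nu^{3/4}$, and again we let $\nu\to0$. $\square$

5.3 *Proof of Proposition 3.2.* Choose an integer $N>l+2$ with $d(N+2)/(N-l)<n$. If $V$ is small in $C^{N+1}$ and supported in the unit ball, trajectories cross that ball in bounded time. So the functions $S_E\circ\Lambda$ form a bounded set in $C^N$. By piecewise Taylor approximation, this set is covered by at most
$$\exp\big(C\epsilon^{-d(N+2)/(N-l)}|\log\epsilon|\big)$$
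balls of radius $\epsilon^{N+2}$ in $C^l$.

Now place about $\epsilon^{-n}$ disjoint bumps of width $\epsilon$ and height $\pm c_1\epsilon^{N+1}$ in the unit ball, with $c_1$ small. There are $\exp(c_2\epsilon^{-n})$ choices of signs that differ pairwise in at least a quarter of the places. The corresponding potentials are at mutual $L^2$ distance at least $c_3\epsilon^{N+1}$. For small $\epsilon$, two of them have data in the same ball. This contradicts the estimate. $\square$

## 6 The nonrelativistic case

Consider
$$\ddot x=-\nabla V(x)+B(x)\dot x,\qquad E=\tfrac12|\dot x|^2+V(x).\tag{6.1}$$
Define simplicity and the data as in Section 1, now with $E>\max V$ in Section 1.2, and with $E>0$ and $|v_-|=\sqrt{2E}$ in Section 1.3.

**Theorem 6.1.** *Theorems 1.1, 1.2 and 1.3, the stability estimates of Theorem 3.1, and Proposition 3.2 hold for (6.1).*

*Proof.* The orbits satisfy (2.1) with $r=\sqrt{2(E-V)}$ and $u=(\nabla\log r,B/r)$. Under (1.2), $|u|_\alpha=O(E^{-1/2})$. Sections 2–5 then apply with $B$ in place of $B/c$. $\square$
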